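# Finite-time blow-up for the Keller–Segel system with measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Keller–Segel chemotaxis system in a bounded Lipschitz domain in $\mathbb R^3$. The motility of the cells, their chemotactic sensitivity and the diffusivity of the chemical are arbitrary measurable functions bounded between two positive constants. We prove that no such medium prevents chemotactic collapse. Almost every point is the only blow-up point of some solution, and the data that lead to finite-time blow-up are dense among nonnegative functions in $L^p$ for $p<3/2$. The result covers the parabolic-elliptic system and the fully parabolic system with a small relaxation time. It requires no continuity or symmetry of the coefficients and no Lyapunov functional. Finally, we construct a medium in which the chemical is a repellent at every point and collapse nevertheless occurs.

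## 1 Introduction

Cells that secrete a chemical and move up its gradient can gather into dense aggregates. In the model of Keller and Segel [16], the strongest form of aggregation is blow-up of the cell density in finite time.

For constant coefficients, blow-up is well documented. Jäger and Luckhaus [15] and Nagai [22] proved it for parabolic-elliptic systems, by comparison and by moment arguments respectively. Corrias, Perthame and Zaag [9] gave criteria for blow-up and for global existence in higher dimensions. For the fully parabolic system in a ball of dimension at least three, Winkler [23] used the free energy to show that blow-up occurs for a dense set of radial data.

In three dimensions the parabolic-elliptic system has an explicit self-similar solution [4]. Its radial stability was proved by Glogić and Schörkhuber [12]; see also Collot and Zhang [8]. Li and Zhou [18] removed the assumption of radial symmetry, and Li, Sun and Zhang [17] recently treated an infinite family of other profiles.

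Much less is known in heterogeneous media. Local well-posedness in nonsmooth settings was established in [14]. Existence for small data and homogenization were obtained in [19] for bounded measurable motility and sensitivity. The blow-up results known to us all concern structured coefficients. Bedrossian and Kim [3] consider smooth coefficients in the equation for the chemical, while Flüchter [11] and Zhao, Li and Xu [24] consider radial power laws.

To our knowledge, it has been open whether blow-up occurs in a general medium with bounded measurable coefficients. The usual methods do not apply. Moment identities differentiate the coefficients, comparison arguments need radial symmetry, and the free energy is a Lyapunov functional when the sensitivity is proportional to the motility, but not in general.

We answer this question in three dimensions. Let $x_0$ be a Lebesgue point of the coefficients, with values $D_0,\chi_0,a_0$. We show in Theorem 13 that a suitable concentrated bump, added to any continuous nonnegative density, produces a solution that blows up at $x_0$ and nowhere else, with
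$$u(t,x)\approx\frac{a_0}{\chi_0(T-t)}\,U\Big(\frac{x-x_0}{\sqrt{D_0(T-t)}}\Big),\qquad U(y)=\frac{4(6+|y|^2)}{(2+|y|^2)^2}.$$
Theorem 15 gives the same conclusion in a medium whose sensitivity is negative everywhere. When the equation for the chemical is parabolic, we need its relaxation time to be small. We do not treat large relaxation times or other dimensions.

Near a Lebesgue point the coefficients are close to constants only in measure, and at no particular rate. We therefore pass from one scale to the next by compactness, in the spirit of Avellaneda and Lin [2]. Iterated rescaling in weighted supremum norms and topological shooting go back, in blow-up problems, to Bricmont and Kupiainen [7] and Merle and Zaag [20]. Our spectral input is the mode stability theorem of [18].

In section 2 we formulate the problem. In section 3 we prove well-posedness and a priori estimates that are uniform over all scales. Section 4 concerns the linearization of the constant-coefficient equation. The blow-up theorem is proved in section 5, and the repulsive medium is constructed in section 6.

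## 2 Formulation of the problem

We consider the system
$$
\begin{aligned}
u_t&=\nabla\cdot\big(D(x)\nabla u-\chi(x)u\nabla v\big)&&\text{in }\Omega,\\
\tau v_t&=\nabla\cdot\big(a(x)\nabla v\big)-\gamma v+u&&\text{in }\Omega,
\end{aligned}\tag{1}
$$
with no-flux boundary conditions and $u(0)=u_0$. Here $u$ is the density of cells, $v$ is the concentration of the chemical, and $\tau\ge0$ is its relaxation time.

**Assumption 1.**

(i) $\Omega\subset\mathbb R^3$ is a bounded Lipschitz domain.

(ii) $D,\chi,a$ are measurable scalar functions and $\gamma$ is a constant. For some $\Lambda\geq1$ we have $\Lambda^{-1}\le D,a,\gamma\le\Lambda$ and $|\chi|\le\Lambda$.

(iii) $u_0\in C(\overline\Omega)$ is nonnegative. If $\tau>0$, then $v(0)=v_0$, where $-\nabla\cdot(a\nabla v_0)+\gamma v_0=u_0$ with no-flux boundary conditions.

**Definition 2.** The pair $(u,v)$ is a weak solution on $[0,T)$ if, for every $T'<T$,
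$$u\in C([0,T']\times\overline\Omega),\qquad u,v\in L^2(0,T';H^1(\Omega)),\qquad u_t,\tau v_t\in L^2(0,T';H^1(\Omega)'),$$
the equations (1) hold when tested with functions in $H^1(\Omega)$, and the initial conditions are satisfied. We set $u(t)=u_0$ for $t<0$.

We use two changes of variables. For positive constants $D_0,\chi_0,a_0$, the substitution
$$t'=D_0t,\qquad u'=\frac{\chi_0}{D_0a_0}u,\qquad v'=\frac{\chi_0}{D_0}v\tag{2}$$
replaces $(D,\chi,a,\gamma,\tau)$ by $(D/D_0,\ \chi/\chi_0,\ a/a_0,\ \gamma/a_0,\ \tau D_0/a_0)$.

Next, fix a base point $x_0\in\Omega$, which we take as the origin. For $0<r\le1$ and $t_0\ge0$, the functions
$$r^2u(t_0+r^2t,rx),\qquad v(t_0+r^2t,rx)\tag{3}$$
solve (1) in $\Omega_r=r^{-1}\Omega$, with coefficients $D(rx),\chi(rx),a(rx),\gamma r^2$ and the same $\tau$. We call this the *problem at scale $r$*. A solution at scale $r$ always means a function of the form (3), including its values at negative times.

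Functions and vector fields on $\Omega_r$ are extended by zero to $\mathbb R^3$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$. Unless stated otherwise, constants depend only on $\Omega$ and $\Lambda$.

## 3 Existence of solutions and a priori estimates

We recall the standard bounds for the Neumann heat kernel $k$ of $\nabla\cdot(c\nabla)$ on $\Omega$, where $c$ is measurable and $\Lambda^{-1}\le c\le\Lambda$. See [1, 13], and [10] for the time derivative. The kernel is symmetric, nonnegative and has unit mass. There are $\alpha\in(0,1)$ and $C$ such that, with $\hat t=\min(t,1)$,
$$
\begin{aligned}
k(t,x,y)+\hat t\,|\partial_tk(t,x,y)|&\le C\hat t^{-3/2}e^{-|x-y|^2/(Ct)},\\
|k(t,x,y)-k(t,x',y)|&\le C\big(|x-x'|/\sqrt{\hat t}\,\big)^\alpha\,\hat t^{-3/2}e^{-|x-y|^2/(Ct)}\quad\text{if }|x-x'|\le4\sqrt t.
\end{aligned}
$$

At scale $r$, let $P_t$ and $Q_t$ be the Neumann semigroups generated by $\nabla\cdot(D\nabla)$ and $\nabla\cdot(a\nabla)-\gamma r^2$, with the rescaled coefficients. Let $p$ and $q$ be their kernels. Put $G_t(x)=t^{-3/2}e^{-|x|^2/(Ct)}$, where $C$ may increase from one formula to the next.

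Since $e^{-\gamma s}\min(s,1)^{-j}\le C_js^{-j}$, rescaling gives, uniformly in $r$,
$$
\begin{aligned}
k+t|\partial_tk|+t|\nabla_x\cdot(c\nabla_xk)|&\le CG_t(x-y),\\
|k(t,x,y)-k(t,x',y)|&\le C\big(|x-x'|/\sqrt t\,\big)^\alpha G_t(x-y)\quad\text{if }|x-x'|\le4\sqrt t.
\end{aligned}\tag{4}
$$
These bounds hold for $(k,c)=(p,D)$ when $t\le1$, and for $(k,c)=(q,a)$ for all $t>0$.

For every $\tau\ge0$, the integral form of (1) is
$$v(t)=\int_0^\infty Q_\sigma u(t-\tau\sigma)\,d\sigma,\qquad u(t)=P_tu(0)-\int_0^tP_{t-s}\nabla\cdot(\chi u\nabla v)(s)\,ds,\tag{5}$$
where $P_t\nabla\cdot F(x)=-\int\nabla_yp(t,x,y)\cdot F(y)\,dy$.

The gradient of $v$ need not be bounded. We measure it by the local Morrey quantity
$$[F](x)=\sup_{0<\rho\le1}\rho^{-1/2-\alpha}\|F\|_{L^2(B_\rho(x))}.$$

**Lemma 3.** *Let $\omega(\sigma)=\sigma^{-1/2}+\sigma^{-\alpha/2}$. At every scale, for $\sigma>0$ and $0<t\le1$,*
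$$[\nabla Q_\sigma h](x)\le C\omega(\sigma)\sup_{B_1(x)}G_\sigma*|h|,\tag{6}$$
$$|P_t\nabla\cdot F|\le Ct^{\alpha/2-1}\,G_t*[F].\tag{7}$$

*Proof.* Let $z\in\mathbb R^3$ and $\rho\le\sqrt t$, and put $g=k(t,\cdot,y)$. For any constant $b$, Caccioppoli's inequality for the Neumann problem gives
$$\int_{B_\rho(z)\cap\Omega_r}|\nabla g|^2\le C\int_{B_{2\rho}(z)\cap\Omega_r}\big(\rho^{-2}|g-b|^2+\rho^2|\nabla\cdot(c\nabla g)|^2\big).$$
Taking for $b$ a value of $g$ in $B_\rho(z)\cap\Omega_r$ and using (4), we obtain
$$\|\nabla g\|_{L^2(B_\rho(z))}\le C\rho^{1/2+\alpha}t^{-\alpha/2}G_t(z-y).\tag{8}$$

For $\rho\le\sqrt\sigma$, Minkowski's inequality and (8) give
$$\|\nabla Q_\sigma h\|_{L^2(B_\rho(x))}\le C\rho^{1/2+\alpha}\sigma^{-\alpha/2}(G_\sigma*|h|)(x).$$
If $\sqrt\sigma<\rho\le1$, we cover $B_\rho(x)$ by $C(\rho/\sqrt\sigma)^3$ balls of radius $\sqrt\sigma$ centered in it. The resulting bound is $C\rho^{3/2}\sigma^{-1/2}\sup_{B_1(x)}G_\sigma*|h|$. This proves (6).

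For (7), we average over balls of radius $\sqrt t$ and use the symmetry of $p$:
$$\int|\nabla_yp||F|\,dy\le Ct^{-3/2}\int\|\nabla_yp\|_{L^2(B_{\sqrt t}(z))}\|F\|_{L^2(B_{\sqrt t}(z))}\,dz.$$
By (8), the integrand is at most $Ct^{1/4}G_t(x-z)\,t^{1/4+\alpha/2}[F](z)$. ∎

We now fix
$$\beta=2-\alpha/4,\qquad \|f\|=\operatorname*{ess\,sup}_{\mathbb R^3}\langle x\rangle^\beta|f(x)|,\qquad X=\{f:\|f\|<\infty\}.$$
The inequality $\beta<2$ makes the blow-up rescaling a contraction on $X$. The inequality $\beta>2-\alpha$ controls the chemical produced far away. We shall use the elementary bounds
$$G_\sigma*\langle\cdot\rangle^{-j}\le C_j(1+\sigma+|x|^2)^{-j/2},\qquad G_\sigma*|\cdot|^{-j}\le C_j(\sigma+|x|^2)^{-j/2},\qquad0\le j<3.\tag{9}$$
In particular, there is $C_0\ge1$ that bounds the norms of $P_t$ and $e^{t\Delta}$ on $X$, for $t\le1$ and at every scale.

**Lemma 4.** *Let $u$ be a solution at scale $r$ with $\|u(t)\|\le M$ for all $t\le t_1$, where $t_1\le1$. Then, for $0\le t\le t_1$,*
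$$[\nabla v(t)]\le CM\langle x\rangle^{-3\alpha/4},\qquad|u(t)-P_tu(0)|\le CM^2t^{\alpha/2}\langle x\rangle^{-2}.\tag{10}$$
*For each $t'>0$, the function $u$ has a modulus of continuity on $[t',t_1]\times\Omega_r$ that depends only on $t',M,\Omega,\Lambda$.*

*Proof.* By (5), (6) and (9),
$$[\nabla v(t)](x)\le CM\int_0^\infty\omega(\sigma)(1+\sigma+|x|^2)^{-\beta/2}d\sigma\le CM\langle x\rangle^{2-\alpha-\beta}.$$
This is the first estimate. It implies $[\chi u\nabla v]\le CM^2\langle x\rangle^{-2}$, and the second estimate follows from (7) and (9).

Let $h<t'/2$ and $t'\le t\le s\le\min(t+h,t_1)$. The same estimate, started at time $t-h$, gives
$$u(s)=P_{s-t+h}u(t-h)+O(M^2h^{\alpha/2}).$$
By (4), the first term is $\alpha$-Hölder in $x$ with constant $CMh^{-\alpha/2}$, and Lipschitz in $s$ with constant $CM/h$. Since $h$ is arbitrary, this yields the modulus of continuity. ∎

**Theorem 5.** *Under Assumption 1, problem (1) has a unique maximal weak solution, and $u\ge0$. If the maximal existence time is finite, then $u$ is unbounded. On any compact interval of existence, $u$ depends continuously on $u_0$ in the supremum norm.*

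*Proof.* Take $r=1$, so that $\|\cdot\|$ is equivalent to the supremum norm on $\Omega$. Let $v[w]$ be given by the first formula in (5), with $w$ in place of $u$. For $t\le1$, Lemma 3 gives
$$\Big\|\int_0^tP_{t-s}\nabla\cdot(\chi u\nabla v[w])\,ds\Big\|_\infty\le C\int_0^t(t-s)^{\alpha/2-1}\|u(s)\|_\infty\sup_{s'\le s}\|w(s')\|_\infty\,ds.$$
The integral on the left is continuous in $(t,x)$ by the argument of Lemma 4. The semigroup $P_t$ is strongly continuous on $C(\overline\Omega)$ by (4) and $P_t1=1$.

The contraction principle therefore solves (5), with a time step that depends only on the supremum of $u$ over the past. The singular Gronwall inequality gives uniqueness and continuous dependence. Since $\nabla v\in L^\infty(0,T';L^2(\Omega))$, solutions of (5) and weak solutions coincide.

To prove nonnegativity, let $S_\eta(0)=S_\eta'(0)=0$ and $S_\eta''=\eta^{-1}\mathbf 1_{(-\eta,0)}$. Testing with $S_\eta'(u)$ gives
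$$\frac d{dt}\int S_\eta(u)\le C\int S_\eta''(u)u^2|\nabla v|^2\le C\eta\int|\nabla v|^2.$$
Letting $\eta\to0$ shows that the negative part of $u$ vanishes. ∎

## 4 Linearization about the self-similar solution

For $f\in X$ let
$$\mathcal Kf(x)=\int_0^\infty\nabla e^{\sigma\Delta}f(x)\,d\sigma=-\frac1{4\pi}\int\frac{x-y}{|x-y|^3}f(y)\,dy.$$
Then $|\mathcal Kf|\le C\|f\|\langle x\rangle^{1-\beta}$. The classical parabolic-elliptic equation on $\mathbb R^3$,
$$u_t=\Delta u-\nabla\cdot(u\,\mathcal Ku),\tag{11}$$
has the solution $u_*(t,x)=(1-t)^{-1}U(x/\sqrt{1-t})$, where $U$ is the profile from the introduction. Since $2\beta-1\ge2$, we have
$$|e^{t\Delta}\nabla\cdot(f\,\mathcal Kg)|\le Ct^{-1/2}\|f\|\|g\|\langle x\rangle^{-2},\qquad0<t\le1.\tag{12}$$

Let $W(t)f$, $0\le t<1$, be the mild solution of the linearized equation
$$w_t=\Delta w-\nabla\cdot(w\,\mathcal Ku_*+u_*\mathcal Kw),\qquad w(0)=f.$$
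By (12), it exists and is unique in $X$. Moreover, for $t\le t_*<1$,
$$W(t)=e^{t\Delta}+V(t),\qquad|V(t)f|\le C(t_*)\,t^{1/2}\|f\|\langle x\rangle^{-2}.\tag{13}$$
The function $V(t)f$ is Hölder continuous of order $1/2$, with constant $C(t_*)\|f\|$. Hence $V(t)$ is a compact operator from $X$ into the closure $X^0$ of $C_c^\infty(\mathbb R^3)$ in $X$.

Define $\mathcal R_sf(y)=e^{-s}f(e^{-s/2}y)$. Its norm on $X$ is at most $e^{-s(1-\beta/2)}$. By scale invariance, $\mathcal S(s)=\mathcal R_sW(1-e^{-s})$ is a semigroup on $X$. The function $g=\mathcal S(s)f$ solves $g_s+\mathcal Lg=0$ in distributions, where
$$\mathcal Lg=-\Delta g+g+\tfrac12y\cdot\nabla g+\nabla\cdot(g\,\mathcal KU+U\mathcal Kg).$$

**Theorem 6** (Li and Zhou [18, Theorem 1.2]). *For $k\ge0$ there is $\tilde\delta>0$ such that the discrete spectrum of $\mathcal L$ on $H^k(\mathbb R^3)$ meets the half-plane $\operatorname{Re}z<\tilde\delta$ exactly in $\{-1,-\frac12\}$.*

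On $L^2$, the operator $\mathcal L$ is a relatively compact perturbation of $-\Delta+1+\frac12y\cdot\nabla$, whose spectrum lies in $\operatorname{Re}z\ge\frac14$. Eigenvalues with smaller real part are therefore discrete. Thus Theorem 6 excludes eigenvalues on the imaginary axis, and this is all that we use from it.

**Lemma 7.** *There are $s_0>0$ and complementary bounded projections $\Pi_s,\Pi_u$ on $X$, commuting with $A_0=\mathcal S(s_0)$, with the following properties. The space $X_u=\Pi_uX$ is a finite-dimensional subspace of $X^0$, the operator $A_0$ is invertible on $X_u$, and*
$$C_1:=\sum_{j\ge0}\big(\|A_0^j\Pi_s\|+\|A_0^{-j}\Pi_u\|\big)<\infty.\tag{14}$$

*Proof.* Choose $s_0$ with $C_0e^{-s_0(1-\beta/2)}\le\frac12$. By (13), $A_0$ is the sum of an operator of norm at most $\frac12$ and a compact operator. Its spectrum in $\{|\nu|\ge\frac34\}$ thus consists of finitely many eigenvalues of finite algebraic multiplicity.

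Suppose that one of them has modulus one. Its eigenspace is finite-dimensional and invariant under $\mathcal S(s)$. The map $s\mapsto\mathcal S(s)f$ is continuous in distributions, so $\mathcal S$ restricts to a matrix exponential on this eigenspace. We obtain a complex-valued $f\ne0$ in $X$ and a number $z$ with
$$\mathcal S(s)f=e^{-zs}f,\qquad\mathcal Lf=zf,\qquad\operatorname{Re}z=0.$$

Since $\beta>3/2$, we have $f\in L^2$. Also, $W(t)f$ is a multiple of a dilate of $f$. If $f\in H^k$, then $W(t)f\,\mathcal Ku_*+u_*\mathcal KW(t)f$ is bounded in $H^k$, locally uniformly in $t<1$. Here we use that $\mathcal K$ maps $L^2$ to $L^6$, that $\nabla\mathcal K$ is bounded on $H^k$, and that $u_*$ and its derivatives lie in $L^3\cap L^\infty$.

Duhamel's formula then gives $W(t)f\in H^{k+1/2}$ for $t>0$, and hence $f\in H^{k+1/2}$. So $f$ belongs to every $H^k$, and so does $y\cdot\nabla f$ by the equation. This contradicts Theorem 6.

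Let $\Pi_u$ and $\Pi_s$ be the spectral projections for $|\nu|>1$ and $|\nu|<1$. Then (14) holds. Finally, $A_0$ preserves $X^0$ and induces an operator of norm at most $\frac12$ on $X/X^0$. The image of $X_u$ in this quotient must therefore be trivial. ∎

**Lemma 8.** *Let $\bar t\le t_*<1$. Let $\bar u$ be a distributional solution of (11) on $(0,\bar t)$, with initial value $U+f$ and $\|\bar u(t)\|\le M$. Then*
$$\|\bar u(t)-u_*(t)-W(t)f\|\le C_2\|f\|^2,\qquad C_2=C_2(t_*,M).$$

*Proof.* By uniqueness of bounded solutions of the heat equation, $\bar u$ is a mild solution. The difference $w=\bar u-u_*$ satisfies $w_t=\Delta w-\nabla\cdot(w\,\mathcal Ku_*+\bar u\,\mathcal Kw)$. By (12) and Gronwall's inequality, $\|w(t)\|\le C(t_*,M)\|f\|$. The function $w-W(t)f$ solves the linearized equation with zero initial value and source $-\nabla\cdot(w\,\mathcal Kw)$. A second application of (12) and Gronwall's inequality completes the proof. ∎

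## 5 Finite-time blow-up in a measurable medium

We first fix the ratio between consecutive scales. Put $\kappa=1/(2C_1)\le\frac12$, and choose an integer $N\ge1$ such that $\lambda=e^{-Ns_0/2}$ satisfies
$$3C_0\lambda^{2-\beta}\le\kappa.$$
Set $t_*=1-\lambda^2$, $\mathcal R=\mathcal R_{Ns_0}$ and $A=A_0^N$. Then
$$\mathcal Rf(y)=\lambda^2f(\lambda y),\qquad\|\mathcal R\|\le\lambda^{2-\beta},\qquad\mathcal Ru_*(t_*)=U,\qquad A=\mathcal RW(t_*).$$
The sum in (14), with $A$ in place of $A_0$, is at most $C_1$. We also set
$$C_3=3C_0+\sup_{t\le t_*}\|W(t)\|,\qquad M=1+C_3+\sup_{0\le t\le t_*}\|u_*(t)\|,\qquad\delta_0=\min\Big\{1,\frac{C_0}{C_2(t_*,M)}\Big\}.$$
All these constants depend only on $\Omega$ and $\Lambda$.

**Definition 9.** Let $0<\delta\le\delta_0$. The problem at scale $r$ is *$\delta$-regular* if the following holds. Every solution at that scale with $\|u(t)\|\le M$ for $t\le0$ and $\|u(0)-U\|\le\delta$ exists up to time $t_*$ and satisfies
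$$\|u(t)-u_*(t)-W(t)(u(0)-U)\|\le3C_0\delta,\qquad0\le t\le t_*.\tag{15}$$

Note that (15) implies $\|u(t)-u_*(t)\|\le C_3\delta$ and $\|u(t)\|\le M-1$.

In the next definition, the original coefficients and the base point may vary with $m$, subject to Assumption 1 with fixed $\Omega$ and $\Lambda$. The symbols $\Omega_m,D_m,\chi_m,a_m$ denote the rescaled domain and coefficients.

**Definition 10.** A sequence of problems at scales $r_m\to0$ is *asymptotically classical* if:

(i) $\tau_m\to0$, every ball is contained in $\Omega_m$ for large $m$, and $a_m\to1$ in $L^1_{\rm loc}$;

(ii) whenever, along a subsequence, $z_m\rightharpoonup z$ in $H^1_{\rm loc}$, $F_m\to F$ in $L^2_{\rm loc}$, and $\nabla\cdot(D_m\nabla z_m-\chi_mF_m)$ is bounded in $L^2_{\rm loc}$, we have
$$D_m\nabla z_m-\chi_mF_m\rightharpoonup\nabla z-F\quad\text{in }L^2_{\rm loc}.$$

Since the coefficients are uniformly bounded, (ii) holds if $D_m,\chi_m\to1$ in $L^1_{\rm loc}$.

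**Proposition 11.** *Let $0<\delta\le\delta_0$. In an asymptotically classical sequence, all but finitely many problems are $\delta$-regular.*

*Proof.* Let $u_m$ be arbitrary solutions as in Definition 9, and put $f_m=u_m(0)-U$. Let $T_m\le t_*$ be the largest time up to which $u_m$ exists with $\|u_m\|\le M$. By Theorem 5, either $T_m=t_*$ or $\|u_m(T_m)\|=M$.

It suffices to prove that, for every choice of $t_m\in[0,T_m]$, the functions
$$w_m=u_m(t_m)-u_*(t_m)-W(t_m)f_m$$
satisfy $\limsup\|w_m\|\le2C_0\delta$. Indeed, (15) then holds on $[0,T_m]$ for large $m$. This gives $\|u_m(T_m)\|\le M-1$, and hence $T_m=t_*$. We may pass to subsequences, and we assume that $t_m\to\bar t$.

*Step 1: large distances and short times.* By (10) and (13),
$$w_m=(P_{t_m}f_m-e^{t_m\Delta}f_m)+(P_{t_m}U-u_*(t_m))+O\big(t_m^{\alpha/2}\langle x\rangle^{-2}\big).$$
The first bracket has norm at most $2C_0\delta$. The second is $O(\langle x\rangle^{-2})$, uniformly in $m$.

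If $\bar t=0$, the second bracket also tends to zero locally uniformly, because $U$ is Lipschitz and $P_t1=1$. Since $\beta<2$, it then tends to zero in $X$, and we are done.

Assume from now on that $\bar t>0$. We have $|w_m|\le2C_0\delta\langle x\rangle^{-\beta}+C\langle x\rangle^{-2}$. It is therefore enough to show that $w_m$ converges locally uniformly to a function of norm at most $C_0\delta$.

*Step 2: compactness.* Along a subsequence, $f_m\to f$ weakly-$*$ in $L^\infty$, with $\|f\|\le\delta$. By Lemma 4 we may assume that $u_m\to\bar u$ locally uniformly on $(0,\bar t)\times\mathbb R^3$, and that $u_m(t_m)\to\bar u(\bar t)$ locally uniformly. Here $\bar u$ is continuous on $(0,\bar t]\times\mathbb R^3$ and $\|\bar u(t)\|\le M$.

The functions $W(t)f_m$ are bounded in $X$ and equicontinuous for positive times. By dominated convergence in Duhamel's formula, each of their limits is $W(t)f$. Hence $W(t_m)f_m\to W(\bar t)f$ locally uniformly.

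*Step 3: the chemical gradient.* Fix $t\in(0,\bar t)$ and $\sigma>0$. The functions $h_m=u_m(t-\tau_m\sigma)$ are bounded in $X$ and converge locally uniformly to $h=\bar u(t)$.

By (4), the functions $z_m(s)=Q_sh_m$ are bounded, and they are equicontinuous for $s$ bounded away from zero. By (6), $\|\nabla z_m(s)\|_{L^2(B_R)}\le C_R\,\omega(s)$, which is integrable at $s=0$. Since $a_m\to1$ boundedly in measure and the decay rate tends to zero, we can pass to the limit in the weak formulation. Every limit is a bounded solution of the heat equation with initial value $h$. Thus $z_m(\sigma)\to z:=e^{\sigma\Delta}h$ locally uniformly, and weakly in $H^1_{\rm loc}$.

By (4), $\nabla\cdot(a_m\nabla z_m(\sigma))$ is uniformly bounded. Test it with $\zeta^2(z_m(\sigma)-z)$, where $\zeta\in C_c^\infty$. Since $a_m\nabla z\to\nabla z$ strongly in $L^2_{\rm loc}$, we find that
$$\int\zeta^2a_m|\nabla z_m(\sigma)-\nabla z|^2\to0.$$

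By (6) and (9), $\|\nabla z_m(\sigma)\|_{L^2(B_R)}\le C_RM\omega(\sigma)(1+\sigma)^{-\beta/2}$. This bound is integrable on $(0,\infty)$. Dominated convergence in (5) gives $\nabla v_m(t)\to\mathcal K\bar u(t)$ in $L^2_{\rm loc}$. By (10) and dominated convergence in $t$,
$$F_m:=u_m\nabla v_m\to\bar u\,\mathcal K\bar u\quad\text{in }L^2((0,t')\times B_R)$$
for all $t'<\bar t$ and $R>0$.

*Step 4: the cell flux.* Testing the first equation with $\zeta^2u_m$ bounds $\nabla u_m$ in $L^2((0,t')\times B_R)$. We may therefore assume that the fluxes $j_m=D_m\nabla u_m-\chi_mF_m$ converge weakly to some $j$.

For $\varphi\in C_c^\infty(0,\bar t)$, the divergence of $\int\varphi j_m\,dt$ equals $-\int\varphi'u_m\,dt$, which is bounded. Apply Definition 10(ii) to $\int\varphi u_m\,dt$ and $\int\varphi F_m\,dt$. Since $\varphi$ is arbitrary, we obtain $j=\nabla\bar u-\bar u\,\mathcal K\bar u$.

Thus $\bar u$ solves (11) with initial value $U+f$. By Step 2, $w_m$ converges locally uniformly to $\bar u(\bar t)-u_*(\bar t)-W(\bar t)f$. By Lemma 8, this function has norm at most $C_2\delta^2\le C_0\delta$. ∎

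We next choose the initial data. Since $X_u\subset X^0$ is finite-dimensional, there is a linear map $J:X_u\to C_c^\infty(\mathbb R^3)$ with $\|J\xi-\xi\|\le\kappa\|\xi\|$. All the functions $J\xi$ are supported in one ball $B_{R_1}$. Put $\delta_1=\min\{\delta_0,\inf_{B_{R_1}}U\}$.

**Proposition 12.** *Fix the coefficients, $\tau$, and the base point $x_0=0$. Let $0<\delta\le\delta_1$, and suppose that the problem is $\delta$-regular at all sufficiently small scales. Let $u_b\in C(\overline\Omega)$ be nonnegative.*

*For every sufficiently small $T>0$ there is $\phi_T\in C_c^\infty(\Omega)$ such that the solution with $u_0=u_b+\phi_T$ exists on $[0,T)$ and satisfies*
$$\sup_{x\in\Omega}\Big|(T-t)u(t,x)-U\Big(\frac x{\sqrt{T-t}}\Big)\Big|\le C_3\delta,\tag{16}$$
$$u(t,x)\le\frac{C_T}{T-t+|x|^2}.\tag{17}$$
*Moreover, $0\le\phi_T\le C/T$ and $\operatorname{supp}\phi_T\subset B_{C\sqrt T}$, with $C$ independent of $T$.*

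*If, for every $\delta'\in(0,\delta_0]$, the problem is $\delta'$-regular at all sufficiently small scales, then the left side of (16) tends to zero as $t\to T$.*

*Proof.* *Step 1: a finite-dimensional family of data.* Choose $\vartheta\in C_c^\infty(\mathbb R^3)$ with $0\le\vartheta\le1$, $\vartheta=1$ on $B_{R_1}$, and $\|(1-\vartheta)U\|\le\kappa\delta/4$. This is possible because $\beta<2$. For $\xi$ in the ball $Z_0=\{\xi\in X_u:\|\xi\|\le\delta/2\}$, set
$$\phi_T(x)=T^{-1}(\vartheta U+J\xi)(x/\sqrt T).$$
Since $|J\xi|\le\delta\le\delta_1$, this function is nonnegative.

Take $T\le1$ so small that $\phi_T$ is supported in $\Omega$, all scales $r\le\sqrt T$ are $\delta$-regular, and
$$\|Tu_b(\sqrt T\,\cdot)\|\le C\|u_b\|_\infty T^{1-\beta/2}\le\kappa\delta/4.$$
Let $u$ be the solution with $u_0=u_b+\phi_T$. As long as it exists, define
$$r_n=\lambda^n\sqrt T,\qquad t_n=T-r_n^2,\qquad u^n(t,x)=r_n^2u(t_n+r_n^2t,r_nx),\qquad f_n=u^n(0)-U.$$
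Then $f_0=\xi+e_{-1}(\xi)$, where $e_{-1}$ is continuous and $\|e_{-1}\|\le\kappa\delta$. In particular, $\|f_0\|\le\delta$.

Let $Z_n$ be the set of $\xi\in Z_0$ for which $f_0,\dots,f_n$ are defined and have norm at most $\delta$. We have
$$u^{n+1}(t)=\mathcal Ru^n(t_*+\lambda^2t),\qquad\|\mathcal R\|\le1.$$
By induction and Definition 9, if $\xi\in Z_n$, then $u^n$ exists up to time $t_*$ and $\|u^n(t)\|\le M$ for all $t\le t_*$. Applying $\mathcal R$ to the difference in (15), we obtain
$$f_{n+1}=Af_n+e_n,\qquad\|e_n\|\le3C_0\lambda^{2-\beta}\delta\le\kappa\delta.\tag{18}$$
By Theorem 5, $f_{n+1}$ and $e_n$ are continuous on $Z_n$. In particular, each $Z_n$ is closed.

*Step 2: shooting.* Let $\theta:[0,\infty)\to[0,1]$ be continuous, equal to one on $[0,\delta/2]$ and to zero on $[\delta,\infty)$. Put $\tilde e_{-1}=e_{-1}$. For $n\ge0$, put
$$\tilde e_n=e_n\prod_{j=0}^n\theta(\|f_j\|)\quad\text{on }Z_n,\qquad\tilde e_n=0\quad\text{on }Z_0\setminus Z_n.$$
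A point where the product is nonzero is interior to $Z_n$ relative to $Z_0$. Hence $\tilde e_n$ is continuous on $Z_0$, and $\|\tilde e_n\|\le\kappa\delta$.

By (14), the map
$$\xi\longmapsto-\sum_{k\ge-1}A^{-k-1}\Pi_u\tilde e_k(\xi)$$
is continuous and has norm at most $C_1\kappa\delta=\delta/2$. Brouwer's theorem provides a fixed point $\xi\in Z_0$. For this $\xi$, define
$$g_n=\sum_{k=-1}^{n-1}A^{n-1-k}\Pi_s\tilde e_k-\sum_{k\ge n}A^{n-1-k}\Pi_u\tilde e_k.\tag{19}$$
The fixed point equation says that $g_0=f_0$. Also, $g_{n+1}=Ag_n+\tilde e_n$ and $\|g_n\|\le\delta/2$.

If $f_j=g_j$ for $j\le n$, then $\xi\in Z_n$ and $\tilde e_n=e_n$. By (18), $f_{n+1}=g_{n+1}$. Thus $f_n=g_n$ for all $n$, and $u$ exists on $[0,T)$.

For $t=t_n+r_n^2s$ with $0\le s\le t_*$, we have
$$(T-t)u(t,x)-U(x/\sqrt{T-t})=(1-s)(u^n-u_*)(s,x/r_n).$$
This identity and (15) prove (16).

*Step 3: the bound away from the origin.* Put $\mu=1-\beta/2=\alpha/8$. The bounds $\|u^n\|\le M$ give
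$$u(t,x)\le M(T-t)^{-\mu}(T-t+|x|^2)^{-\beta/2},\qquad0\le t<T.\tag{20}$$
This proves (17) when $|x|^2\le100(T-t)$.

Otherwise, put $r=\min\{|x|/10,\sqrt T\}$, so that $t\ge T-r^2$. Let $(\hat u,\hat v)$ be the rescaling (3) with $t_0=T-r^2$. The right side of (20) increases with $t$. Hence, for $0\le s<1$ and all $s'\le s$,
$$\hat u(s',y)\le M(1-s)^{-\mu}(1-s+|y|^2)^{-\beta/2}.$$
From (5), (6) and (9) we obtain $[\nabla\hat v(s)](y)\le C(1-s)^{-\mu}$ for $|y|\ge5$, and $[\nabla\hat v(s)](y)\le C(1-s)^{-1}$ for all $y$. Therefore $[\chi\hat u\nabla\hat v]$ is at most $C(1-s)^{-2\mu}$ for $|y|\ge5$, and at most $C(1-s)^{-2}$ everywhere.

Since $|x/r|\ge10$, formulas (5) and (7) give
$$\hat u(s,x/r)\le M+C\int_0^s(s-s')^{\alpha/2-1}\Big((1-s')^{-2\mu}+e^{-1/(C(s-s'))}(1-s')^{-2}\Big)ds'.$$
The right side is bounded uniformly in $s<1$, because $1-s'\ge s-s'$ and $2\mu<\alpha/2$. Thus $u(t,x)\le Cr^{-2}$, which proves (17).

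*Step 4: convergence.* Assume the last hypothesis of the proposition, and let $\ell=\limsup\|f_n\|\le\delta/2$. Suppose that $\ell>0$, and put $\delta'=3\ell/2$. For large $n$ we have $\|f_n\|\le\delta'$, and the scale $r_n$ is $\delta'$-regular. Hence $\|e_n\|\le\kappa\delta'$ for large $n$. Formula (19) then gives $\ell\le C_1\kappa\delta'=3\ell/4$, a contradiction.

So $f_n\to0$. Applying (15) with arbitrarily small $\delta'$ proves the asserted convergence. ∎

We can now prove the main result.

**Theorem 13.** *Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, $\Lambda\ge1$ and $\varepsilon\in(0,1)$. There is $\tau_0=\tau_0(\Omega,\Lambda,\varepsilon)>0$ with the following property.*

*Let $D,\chi,a$ be measurable functions with values in $[\Lambda^{-1},\Lambda]$, let $\gamma\in[\Lambda^{-1},\Lambda]$, and let $0\le\tau\le\tau_0$. Let $x_0\in\Omega$ be a common Lebesgue point of $D,\chi,a$, with values $D_0,\chi_0,a_0$. Let $u_b\in C(\overline\Omega)$ be nonnegative.*

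*Then, for every sufficiently small $T>0$, there is a nonnegative $\phi_T\in C_c^\infty(\Omega)$ such that the weak solution of (1) with $u_0=u_b+\phi_T$ has maximal existence time $T$, and the following hold.*

*(i) For $0\le t<T$,*
$$\sup_{x\in\Omega}\Big|\frac{\chi_0}{a_0}(T-t)u(t,x)-U\Big(\frac{x-x_0}{\sqrt{D_0(T-t)}}\Big)\Big|\le\varepsilon.$$
*If $\tau=0$, the left side tends to zero as $t\to T$.*

*(ii) $u(t,x)\le C_T(T-t+|x-x_0|^2)^{-1}$. In particular, $x_0$ is the only blow-up point.*

*(iii) $\phi_T\to0$ in $L^p(\Omega)$ as $T\to0$, for every $1\le p<3/2$.*

*Proof.* By (2), after replacing $\Lambda$ by $\Lambda^2$, we may assume that $D_0=\chi_0=a_0=1$. Put $\delta=\min\{\delta_1,\varepsilon/C_3\}$.

We claim that there is $\tau_0>0$ such that, for all such coefficients and points and all $\tau\le\tau_0$, the problem is $\delta$-regular at all sufficiently small scales. If not, then for each $m$ there are coefficients, a Lebesgue point and $\tau_m\le1/m$ for which $\delta$-regularity fails at arbitrarily small scales. Among these scales, choose $r_m\le1/m$ so small that $B_m\subset\Omega_m$ and
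$$\int_{B_m}\big(|D_m-1|+|\chi_m-1|+|a_m-1|\big)\le\frac1m.$$
The resulting sequence is asymptotically classical, which contradicts Proposition 11.

Proposition 12 now gives the estimates in (i) and (ii). Since $U(0)=6>\varepsilon$, the solution blows up at $(T,x_0)$. The bound $\|\phi_T\|_{L^p}\le CT^{3/(2p)-1}$ gives (iii).

If $\tau=0$, every sequence of scales tending to zero at the fixed point $x_0$ is asymptotically classical. Proposition 11 then verifies the last hypothesis of Proposition 12, and the convergence in (i) follows. ∎

**Remark.** Almost every point of $\Omega$ is a common Lebesgue point. By (iii), in each of these media the data leading to finite-time blow-up are dense in the nonnegative cone of $L^p(\Omega)$ for $1\le p<3/2$. Taking $u_b=0$ gives blow-up with arbitrarily small mass.

## 6 Blow-up in a repulsive medium

For constant coefficients with $\chi<0$ and $\tau=0$, the maximum principle prevents the maximum of $u$ from increasing. We now show that heterogeneity can turn repulsion into collapse. The reason is that Definition 10 only asks for convergence of fluxes, and the effective sensitivity can have the opposite sign to the microscopic one.

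Let $D_\#$ and $\chi_\#$ be periodic, and denote cell averages by an overline. Let $w=(w_1,w_2,w_3)$ be the harmonic coordinates: $\nabla\cdot(D_\#\nabla w_j)=0$, and $w(y)-y$ is periodic with mean zero. The rows of the effective motility and sensitivity matrices are $\overline{D_\#\nabla w_j}$ and $\overline{\chi_\#\nabla w_j}$. The second expression is the effective chemosensitivity of [19], written in adjoint form.

The following construction is related to the sign changes found for the determinant of the corrector by Briane, Milton and Nesi [6], and for the Hall coefficient by Briane and Milton [5].

**Lemma 14.** *There are periodic two-valued functions $D_\#\ge1$ and $\chi_\#\le-1$, and constants $D_0,\chi_0>0$, such that*
$$\overline{D_\#\nabla w_j}=D_0e_j,\qquad\overline{\chi_\#\nabla w_j}=\chi_0e_j,\qquad j=1,2,3.$$

*Proof.* Let $\mathcal G$ be the group generated by the reflections $y_j\mapsto-y_j$ and the cyclic permutation of the coordinates. For $0<h<1$, consider two interlocking hooks in the cube $Y=[0,9]^3$:
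$$
\begin{aligned}
H_0&=\big(([0,5]\times[1,2])\cup([4+h,5]\times[1,4])\big)\times[7,8],\\
H_1&=\big(([3,9]\times[5,6])\cup([3,4]\times[3,6])\big)\times[7,8].
\end{aligned}
$$
They are disjoint and lie in the column $[0,9]\times[1,6]\times[7,8]$. This column and its two cyclic images are pairwise disjoint, and neither image meets the faces $y_1=0$ and $y_1=9$.

Let $H$ be the union of all images of $H_0\cup H_1$ under $\mathcal G$ and translations by $18\mathbb Z^3$. Set $D_\#=1+k\mathbf 1_H$, with $k>0$.

By uniqueness, $w(gy)=gw(y)$ for $g\in\mathcal G$. Together with periodicity, this gives $w_1=0$ on $\{y_1=0\}$ and $w_1=9$ on $\{y_1=9\}$. By reflection, $w_1$ minimizes $\int_YD_\#|\nabla w_1|^2$ subject to these two boundary values. The maximum principle and symmetry give $0\le w_j\le9$ in $Y$ for each $j$.

There is a Lipschitz competitor equal to $9$ on $\{y_1=9\}\cup H_1$, and equal to $0$ on $\{y_1=0\}$, on $H_0$, and on the four cyclic images of the hooks. Its energy does not depend on $k$. Hence
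$$k\int_{H_0\cup H_1}|\nabla w_1|^2\le C(h).$$
By Poincaré's inequality, as $k\to\infty$, the function $w_1$ converges to $0$ in $H^1(H_0)$ and to $9$ in $H^1(H_1)$.

Consider the gap $E=(4,4+h)\times(3,4)\times(7,8)$. Its left face lies on $H_1$ and its right face lies on $H_0$. Fix $\zeta=\zeta(y_2,y_3)\ge0$ in $C_c^\infty((3,4)\times(7,8))$, with integral one. Then
$$
\begin{aligned}
\int_E\zeta\,\nabla\cdot w&=\int\zeta\,\big(w_1(4+h,\cdot)-w_1(4,\cdot)\big)-\int_E(w_2\partial_2\zeta+w_3\partial_3\zeta)\\
&\le-9+o(1)+18h\|\nabla\zeta\|_{L^1}\qquad\text{as }k\to\infty.
\end{aligned}
$$
Choose $h$ small and then $k$ large, so that the right side is negative. The set $\mathcal N=\{\nabla\cdot w<0\}$ then has positive measure. It is periodic and $\mathcal G$-invariant up to null sets.

Put $\chi_\#=-1-l\mathbf 1_{\mathcal N}$, with $l>0$. Both effective matrices commute with $\mathcal G$, so they are scalar. We have $D_0=\overline{D_\#|\nabla w_1|^2}>0$. Since $\overline{\nabla\cdot w}=3$, we also have
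$$\chi_0=\frac13\,\overline{\chi_\#\nabla\cdot w}=-1+\frac l3\,\overline{\mathbf 1_{\mathcal N}|\nabla\cdot w|}.$$
This is positive for large $l$. ∎

**Theorem 15.** *Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, $x_0\in\Omega$, $\gamma>0$ and $a\equiv1$. There are two-valued measurable functions $D\ge1$ and $\chi\le-1$ on $\Omega$ with the following property. For every $\varepsilon\in(0,1)$ there is $\tau_0>0$ such that, for $0\le\tau\le\tau_0$ and every nonnegative $u_b\in C(\overline\Omega)$, all conclusions of Theorem 13 hold at $x_0$, with $a_0=1$ and with $D_0,\chi_0$ from Lemma 14.*

*Proof.* Take $x_0=0$, and define
$$D(x)=D_\#(4^nx),\qquad\chi(x)=\chi_\#(4^nx)\qquad\text{for }2^{-n-1}<|x|\le2^{-n},\quad n\in\mathbb Z.$$
Let $r_m\to0$, and put $D_m=D(r_m\cdot)$ and $\chi_m=\chi(r_m\cdot)$. Let $z_m$ and $F_m$ satisfy the hypotheses of Definition 10(ii), and let $j$ be a weak limit of the fluxes $j_m=D_m\nabla z_m-\chi_mF_m$. We show that $j=D_0\nabla z-\chi_0F$.

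Along a subsequence, $2^{n_m}r_m\to b\in[1,2]$ for suitable integers $n_m\to\infty$. Let $O$ be a ball whose closure avoids the origin and the spheres $|x|=2^{-i}/b$, $i\in\mathbb Z$. For large $m$, on $O$ we have
$$D_m=D_\#(\cdot/\eta_m),\qquad\chi_m=\chi_\#(\cdot/\eta_m),$$
where $\eta_m=4^{-n_m-i}/r_m$ for a fixed $i$. In particular, $\eta_m\to0$.

Put $w_i^m=\eta_mw_i(\cdot/\eta_m)$ for $i=1,2,3$. Then $w_i^m\rightharpoonup x_i$ in $H^1(O)$, and
$$j_m\cdot\nabla w_i^m=\nabla z_m\cdot D_m\nabla w_i^m-F_m\cdot\chi_m\nabla w_i^m.$$
By the div-curl lemma of Murat and Tartar [21], the left side converges in distributions to $j\cdot e_i$, and the first term on the right converges to $D_0\partial_iz$. In the last term, $F_m$ converges strongly and $\chi_m\nabla w_i^m\rightharpoonup\chi_0e_i$ in $L^2(O)$. Hence $j=D_0\nabla z-\chi_0F$ in $O$. Such balls cover $\mathbb R^3$ up to a null set, so the identity holds almost everywhere.

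Now apply the normalization (2), and choose $\Lambda$ so that Assumption 1 holds. We have shown that every sequence of problems with $r_m\to0$ and $\tau_m\to0$ is asymptotically classical. By Proposition 11, for each $\delta\in(0,\delta_0]$ there are $r_0,\tau_0>0$ such that the problem is $\delta$-regular whenever $r\le r_0$ and $\tau\le\tau_0$. Proposition 12, with $\delta=\min\{\delta_1,\varepsilon/C_3\}$, gives the conclusions exactly as in the proof of Theorem 13. ∎

## References

[1] P. Auscher and Ph. Tchamitchian, Gaussian estimates for second order elliptic divergence operators on Lipschitz and $C^1$ domains, in *Evolution Equations and Their Applications in Physical and Life Sciences*, Dekker, 2001.

[2] M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, *Comm. Pure Appl. Math.* 40 (1987).

[3] J. Bedrossian and I. C. Kim, Global existence and finite time blow-up for critical Patlak–Keller–Segel models with inhomogeneous diffusion, *SIAM J. Math. Anal.* 45 (2013).

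[4] M. P. Brenner, P. Constantin, L. P. Kadanoff, A. Schenkel and S. C. Venkataramani, Diffusion, attraction and collapse, *Nonlinearity* 12 (1999).

[5] M. Briane and G. W. Milton, Homogenization of the three-dimensional Hall effect and change of sign of the Hall coefficient, *Arch. Ration. Mech. Anal.* 193 (2009).

[6] M. Briane, G. W. Milton and V. Nesi, Change of sign of the corrector's determinant for homogenization in three-dimensional conductivity, *Arch. Ration. Mech. Anal.* 173 (2004).

[7] J. Bricmont and A. Kupiainen, Universality in blow-up for nonlinear heat equations, *Nonlinearity* 7 (1994).

[8] C. Collot and K. Zhang, On the stability of type I self-similar blowups for the Keller–Segel system in three dimensions and higher, preprint, 2024.

[9] L. Corrias, B. Perthame and H. Zaag, Global solutions of some chemotaxis and angiogenesis systems in high space dimensions, *Milan J. Math.* 72 (2004).

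[10] E. B. Davies, Non-Gaussian aspects of heat kernel behaviour, *J. London Math. Soc.* 55 (1997).

[11] G. Flüchter, Solutions to a chemotaxis system with spatially heterogeneous diffusion sensitivity, arXiv:2406.12633.

[12] I. Glogić and B. Schörkhuber, Stable singularity formation for the Keller–Segel system in three dimensions, *Arch. Ration. Mech. Anal.* 248 (2024).

[13] P. Gyrya and L. Saloff-Coste, *Neumann and Dirichlet Heat Kernels in Inner Uniform Domains*, Astérisque 336 (2011).

[14] D. Horstmann, H. Meinlschmidt and J. Rehberg, The full Keller–Segel model is well-posed on nonsmooth domains, *Nonlinearity* 31 (2018).

[15] W. Jäger and S. Luckhaus, On explosions of solutions to a system of partial differential equations modelling chemotaxis, *Trans. Amer. Math. Soc.* 329 (1992).

[16] E. F. Keller and L. A. Segel, Initiation of slime mold aggregation viewed as an instability, *J. Theoret. Biol.* 26 (1970).

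[17] T. Li, Y. Sun and K. Zhang, Nonradial stability of an infinite family of self-similar blow-up profiles for the three-dimensional Keller–Segel equation, arXiv:2609.06479.

[18] Z. Li and T. Zhou, Nonradial stability of self-similar blowup to Keller–Segel equation in three dimensions, arXiv:2501.07073.

[19] A. Matzavinos and M. Ptashnyk, Stochastic homogenization of the Keller–Segel chemotaxis system, arXiv:1310.3430.

[20] F. Merle and H. Zaag, Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$, *Duke Math. J.* 86 (1997).

[21] F. Murat and L. Tartar, H-convergence, in *Topics in the Mathematical Modelling of Composite Materials*, Birkhäuser, 1997.

[22] T. Nagai, Blow-up of radially symmetric solutions to a chemotaxis system, *Adv. Math. Sci. Appl.* 5 (1995).

[23] M. Winkler, Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller–Segel system, *J. Math. Pures Appl.* 100 (2013).

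[24] Y. Zhao, S. Li and S. Xu, Finite-time blow-up in a class of chemotaxis systems with spatially heterogeneous diffusion sensitivity, arXiv:2604.27561.
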